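\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sdown}{\mathcal{S}^{\downarrow}}
\newcommand{\Sup}{\mathcal{S}^{\uparrow}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Complete Descriptions and a Dichotomy for\\ Bipartite Matching Polytopes with Several Linearized Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the matching polytope of a complete bipartite graph, extended by variables for a given set of products of edge variables.
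Walter (2016) described it for a single quadratic term.
We give a complete description when, for two nodes on the same side, all products of their incident edges are present at once.
The edges may be restricted to any subset, and two edges give Walter's theorem.
We then classify all fixed sets of products.
The facet coefficients for $K_{n,n}$ are bounded independently of $n$ if and only if the products are quadratic and share either an edge or two nodes on the same side.
In every other case the largest coefficient is $2^{\Theta(n)}$.
For nonbipartite matchings and for matroid intersection, one quadratic term already forces exponentially large coefficients.
\end{abstract}

\section{Introduction}

We write $K_{m,n}=(V,E)$ for the complete bipartite graph with sides $U$ and $W$ of sizes $m,n\ge2$.
For $S\subseteq V$, the sets $E[S]$ and $\delta(S)$ consist of the edges with two endnodes and with exactly one endnode in $S$, respectively.
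We write $uw$ for the edge $\{u,w\}$, $\chi(F)$ for the characteristic vector of a set $F$, and $x(F)$ for $\sum_{e\in F}x_e$.
The convex hull of the matchings of a bipartite graph is defined by
\begin{align}
x_e&\ge0 &&\text{for all } e\in E,\label{nonneg}\\
x(\delta(v))&\le1 &&\text{for all } v\in V.\label{degree}
\end{align}
By Edmonds' theorem~\cite{Edmonds}, the matching polytope of any loopless multigraph is defined by these constraints and the \emph{blossom inequalities} $x(E[S])\le\frac12(|S|-1)$ for odd $|S|$.
See~\cite{Schrijver} for both facts.

A polynomial objective function becomes linear once each of its products has a variable of its own.
We call a matching with at least two edges a \emph{monomial}, and call it \emph{quadratic} if it has exactly two.
A \emph{pattern} is a nonempty set $\cQ$ of monomials.
For a graph $G$ and a pattern $\cQ$ in $G$, let
\[
P(G,\cQ):=\conv\{(\chi(M),y): M\text{ a matching of }G,\ y\in\{0,1\}^{\cQ},\ y_q=1\Leftrightarrow q\subseteq M\}.
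\]
Its face spanned by the perfect matchings is denoted by $P^=(G,\cQ)$.
If $\cQ$ consists of all quadratic monomials of $K_{n,n}$, this face is the quadratic assignment polytope.

\medskip

Inequalities for a small pattern remain valid for every larger one.
This is the basis of the one-term technique of Buchheim and Klein.
For spanning trees with one quadratic term, complete descriptions were proved in~\cite{BK,FF}.
Fischer, Fischer and McCormick~\cite{FFM} extended them to matroids with nested monomials.
Klein~\cite{Klein} conjectured a description for bipartite perfect matchings with one quadratic term, and Hupp, Klein and Liers~\cite{HKL} found classes of facets for nonbipartite graphs.
Walter~\cite[Theorem~2.5]{Walter} described $P(K_{m,n},\{q\})$ for quadratic $q$ and thereby proved the conjecture.
He proposed three further directions: several quadratic terms, one cubic term, and matroid intersection.

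Two later papers are close to our subject.
Khademnia and Davarnia~\cite{KD}, building on~\cite{DRT}, generate all facets for the products of a single variable with the arc variables of a network polytope.
This covers terms with a common factor.
N\"agele, N\"obel and Zenklusen~\cite{NNZ} show that a related polytope, that of bipartite perfect matchings with an odd number of red edges, needs coefficients of size $\Omega(n)$.

\medskip

Our first goal is to extend Walter's theorem to many terms without a common factor.
Fix distinct nodes $u_1,u_2\in U$ and any set $K\subseteq\delta(u_1)\cup\delta(u_2)$ that contains two disjoint edges.
Let $\cQ(K)$ be the set of all monomials contained in $K$.
They are quadratic, and there can be up to $n(n-1)$ of them.
For $e\in K$ and $S\subseteq V$ put
\[
\cQ_e:=\{q\in\cQ(K):e\in q\},\qquad \cQ_S:=\{q\in\cQ(K):q\subseteq\delta(S)\}.
\]
We use two families of node sets,
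\begin{align*}
\Sdown&:=\{S: u_1,u_2\in S,\ |S\cap U|=|S\cap W|+1\}\ \cup\ \{S: u_1,u_2\notin S,\ |S\cap W|=|S\cap U|+1\},\\
\Sup&:=\{S: |S\cap\{u_1,u_2\}|=1,\ |S\cap U|=|S\cap W|\},
\end{align*}
and the inequalities
\begin{align}
y\ge0,\quad x(K)-y(\cQ(K))\le1,\quad y(\cQ_e)&\le x_e &&\text{for all } e\in K,\label{local}\\
x(E[S])+y(\cQ_S)&\le\tfrac12(|S|-1) &&\text{for all } S\in\Sdown,\label{down}\\
x(E[S])+x(K\cap\delta(S))-y(\cQ_S)&\le\tfrac12|S| &&\text{for all } S\in\Sup.\label{up}
\end{align}
Theorem~\ref{thm:block} states that \eqref{nonneg}--\eqref{up} describe $P(K_{m,n},\cQ(K))$.

Our second goal is to find all patterns that have a description with small coefficients.
For a matching $q$, let $V(q)$ be the set of nodes it covers, and let $U(q):=V(q)\cap U$ and $W(q):=V(q)\cap W$.
A pattern of quadratic monomials is
\begin{itemize}
\item a \emph{block} if all its monomials have the same set $U(q)$, or all have the same set $W(q)$;
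\item a \emph{star} if all its monomials contain a common edge.
\end{itemize}
We regard a fixed pattern $\cQ$ as a pattern in $K_{n,n}$ for all large $n$.
The polytope $P(K_{n,n},\cQ)$ is full-dimensional (Proposition~\ref{prop:dim}), so each facet has a unique outer normal vector with coprime integer entries.
Let $\kappa_n(\cQ)$ be the largest absolute value of an entry of such a vector.
Theorem~\ref{thm:dichotomy} states that $\kappa_n(\cQ)=O(1)$ for blocks and stars, and that $\kappa_n(\cQ)=2^{\Theta(n)}$ for all other patterns.
The second case includes one cubic term, and it includes two node-disjoint quadratic terms.

The proof for blocks develops an idea from~\cite[Section~3.1]{Walter}: represent products by additional edges, apply Edmonds' theorem, and repair the resulting decomposition along alternating paths.
Stars are needed for the classification, and we give a closed formula with a short proof for them.
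We do not count this case as new in substance, since its polytopes are faces of those in~\cite{KD}.
The lower bounds encode linear equations by several commodities that share a network.
This idea is familiar from the universality theorems of Itai~\cite{Itai} and of De~Loera and Onn~\cite{DO}, although we use neither theorem.

\paragraph{Outline.}
Section~\ref{sec:results} derives the main results from three lemmas, which are proved in Section~\ref{sec:lemmas}.
Section~\ref{sec:facets} identifies facets and bounds their coefficients from above.
Separation is treated in Section~\ref{sec:separation}.
Section~\ref{sec:general} carries the lower bound over to nonbipartite graphs and to matroid intersection, and Section~\ref{sec:discussion} discusses the scope of the results.

\section{Main results}\label{sec:results}

The first lemma concerns blocks and is proved in Section~\ref{sec:block}.

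\begin{lemma}\label{lem:block}
Every rational point that satisfies \eqref{nonneg}--\eqref{up} lies in $P(K_{m,n},\cQ(K))$.
\end{lemma}

Call a pair $(A,B)$ of possibly empty node sets \emph{opposite} if $A\subseteq U$ and $B\subseteq W$, or $A\subseteq W$ and $B\subseteq U$.
The second lemma is a splitting criterion of a kind that goes back to Folkman and Fulkerson~\cite{FoFu}.
We include a proof in Section~\ref{sec:split}.

\begin{lemma}\label{lem:split}
Let $x\in\R_+^E$ and $a,b\in\R^V$.
Suppose that $x(\delta(v))\le a_v+b_v$ for all $v\in V$, and that $x(E[A\cup B])\le a(A)+b(B)$ for all opposite pairs $(A,B)$.
Then $x=x'+x''$ for vectors $x',x''\ge0$ with $x'(\delta(v))\le a_v$ and $x''(\delta(v))\le b_v$ for all $v\in V$.
\end{lemma}

A \emph{chain} is a finite set $I$ of nonnegative integers with $0,1\in I$ in which every element $\ell\ge2$ is the sum of two smaller, possibly equal, elements.
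Every finite set of positive integers lies in a chain.
A \emph{description} of a polytope is a finite system of linear inequalities and equations that defines it.
We say that $(G,\cQ)$ \emph{encodes} $I$ if there are distinct nodes $s$, $s'$ and $v_\ell$ ($\ell\in I$) with the following property.
Every description of $P(G,\cQ)$, and every description of $P^=(G,\cQ)$, contains a constraint whose $x$-coefficients $c$ satisfy, for some $\mu\ne0$,
\begin{equation}\label{encode}
(c_{sv_\ell}-c_{s'v_\ell})-(c_{sv_0}-c_{s'v_0})=\mu\,\ell\qquad\text{for all }\ell\in I.
\end{equation}
The third lemma is proved in Section~\ref{sec:switch}.

\begin{lemma}\label{lem:encode}
Let $\cQ$ be neither a block nor a star.
There is a constant $n_0$ such that $(K_{n,n},\cQ)$ encodes every chain $I$ with $n\ge n_0+6|I|$.
\end{lemma}

We now draw the conclusions, beginning with the complete descriptions.

\begin{theorem}\label{thm:block}
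The polytope $P(K_{m,n},\cQ(K))$ is the set of solutions of \eqref{nonneg}--\eqref{up}.
\end{theorem}

\begin{proof}
Consider the point $(x,y)$ of a matching $M$.
Since $|M\cap K|\le2$, it satisfies \eqref{nonneg}--\eqref{local}.
For $S\subseteq V$ let $r:=|M\cap K\cap\delta(S)|$.
Then $x(E[S])\le\lfloor(|S|-r)/2\rfloor$.
Moreover, $y(\cQ_S)=1$ if $r=2$, and $y(\cQ_S)=0$ if $r\le1$.
The sets in $\Sdown$ are odd and those in $\Sup$ are even, so \eqref{down} and \eqref{up} hold for each of $r=0,1,2$.

Conversely, the system defines a rational polytope.
Its vertices lie in $P(K_{m,n},\cQ(K))$ by Lemma~\ref{lem:block}.
\end{proof}

Let $K$ consist of two disjoint edges $u_1w_1$ and $u_2w_2$.
The sets with $\cQ_S\ne\emptyset$ then give exactly the two inequality classes of Klein and Walter.
The other sets give valid inequalities in $x$ alone, which follow from \eqref{nonneg} and \eqref{degree}.
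The second inequality in \eqref{local} follows from \eqref{up} for $S=\{u_1,w_2\}$.
Thus \cite[Theorem~2.5]{Walter} is the case $|K|=2$.

\medskip

A star has the form $\cQ=\{\{e_0,f\}:f\in F\}$, and we index its $y$-variables by $F$.
For an edge set $D$, let $D_{A,B}$ be the set of edges of $D$ that meet $A$ but not $B$.

\begin{theorem}\label{thm:star}
For a star, $P(K_{m,n},\cQ)$ is defined by \eqref{nonneg}, \eqref{degree}, the bounds $0\le y_f\le x_f$ for $f\in F$, and
\begin{equation}\label{star}
x(E[A\cup B]\setminus\{e_0\})+y(F_{A,B})+(x-y)(F_{B,A})\le|A\setminus e_0|\,x_{e_0}+|B|\,(1-x_{e_0})
\end{equation}
for all opposite pairs $(A,B)$.
\end{theorem}

\begin{proof}
Consider the point of a matching $M$.
If $e_0\in M$, the left-hand side of \eqref{star} counts distinct edges of $M$ that meet $A\setminus e_0$.
Otherwise it counts distinct edges of $M$ that meet $B$.
Hence the system is valid.

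Let $(x,y)$ be a solution and put $\lambda:=x_{e_0}$.
Obtain $\tilde x$ from $x$ by setting the entries in $F\cup\{e_0\}$ to zero, and define
\[
a_v:=\lambda\,|\{v\}\setminus e_0|-y(F\cap\delta(v)),\qquad b_v:=1-\lambda-(x-y)(F\cap\delta(v)).
\]
The two hypotheses of Lemma~\ref{lem:split} for $\tilde x$ are exactly \eqref{degree} and \eqref{star}.
Let $\tilde x=x'+x''$ be the resulting splitting.
Obtain $x^1$ from $x'$ by placing $\lambda$ on $e_0$ and $y_f$ on each $f\in F$.
Obtain $x^0$ from $x''$ by placing $x_f-y_f$ on each $f\in F$.

Then $x=x^1+x^0$, both vectors are nonnegative, and their degrees are at most $\lambda$ and $1-\lambda$, respectively.
Since $x^1_{e_0}=\lambda$, the vector $x^1$ is $\lambda$ times a convex combination of matchings that contain $e_0$.
Likewise, $x^0$ is $1-\lambda$ times a convex combination of matchings that avoid $e_0$.
As $x^1_f=y_f$ for $f\in F$, these matchings together represent $(x,y)$.
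\end{proof}

Blocks and stars are the only patterns with bounded coefficients.

\begin{theorem}\label{thm:dichotomy}
Let $\cQ$ be a fixed pattern.
If $\cQ$ is a block or a star, then $\kappa_n(\cQ)=O(1)$.
Otherwise,
\[
2^{n/6-O(1)}\le\kappa_n(\cQ)\le2^{O(n)}.
\]
The implied constants depend only on $\cQ$.
\end{theorem}

\begin{proof}
Every description of a full-dimensional polytope contains a positive multiple of each facet inequality.
We use this for both parts of the first assertion.

Let $\cQ$ be a block, say with $U(q)=\{u_1,u_2\}$ for all $q$, and let $K$ be the union of its monomials.
Then $P(K_{n,n},\cQ)$ arises from $P(K_{n,n},\cQ(K))$ by projecting out a number of variables that does not depend on $n$.
All coefficients in Theorem~\ref{thm:block} are in $\{0,\pm1\}$.
One Fourier--Motzkin step turns integer coefficients bounded by $\Delta$ into integer coefficients bounded by $2\Delta^2$.
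Hence $\kappa_n(\cQ)=O(1)$.

Let $\cQ$ be a star.
The coefficient of $x_{e_0}$ in \eqref{star} is $d:=|B|-|A\setminus e_0|$, and all other coefficients in Theorem~\ref{thm:star} are in $\{0,\pm1\}$.
At any matching, the left-hand side of \eqref{star} is at most $\min\{|A|,|B|\}+|F|$.
If $|d|>|F|+1$, the inequality is therefore strict for all matchings that contain $e_0$, or for all that avoid it.
It can then define a facet only if the normal of that facet is a signed unit vector.
Hence $\kappa_n(\cQ)\le|F|+1$.

For any other pattern, apply Lemma~\ref{lem:encode} to $I=\{0,1,2,4,\dots,2^k\}$ with $k=\lfloor(n-n_0)/6\rfloor-2$.
If $c$ in \eqref{encode} is integral, then $\ell=1$ gives $|\mu|\ge1$.
For $\ell=2^k$, one of the four coefficients then has absolute value at least $2^{k-2}$.
The upper bound is Proposition~\ref{prop:upper}.
\end{proof}

\paragraph{Perfect matchings.}
The face $P^=$ is obtained by imposing equality in \eqref{degree}, and Lemma~\ref{lem:encode} applies to all of its descriptions.
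The proofs above therefore yield the following.

\begin{corollary}
With equality in \eqref{degree}, the systems of Theorems~\ref{thm:block} and~\ref{thm:star} describe the corresponding polytopes $P^=(K_{n,n},\cQ)$.
If $\cQ$ is a fixed pattern that is neither a block nor a star, then every description of $P^=(K_{n,n},\cQ)$ with integer coefficients has a coefficient of absolute value at least $2^{n/6-O(1)}$.
\end{corollary}

For $K=\delta(u_1)\cup\delta(u_2)$, the first statement describes the projection of the quadratic assignment polytope onto the assignment variables and all products between two rows.

\section{Proofs of main lemmas}\label{sec:lemmas}

Each lemma has its own subsection.
Where claims are used, the main argument comes first and their proofs follow it.

\subsection{Blocks}\label{sec:block}

Let $(x,y)$ be as in Lemma~\ref{lem:block}.
For each matching $N\subseteq K$ define $z_N$ by
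\begin{equation}\label{defz}
z_q:=y_q\ \ (q\in\cQ(K)),\qquad z_{\{e\}}:=x_e-y(\cQ_e)\ \ (e\in K),\qquad z_\emptyset:=1-x(K)+y(\cQ(K)).
\end{equation}
At the point of a matching $M$, the number $z_N$ indicates whether $M\cap K=N$.
In general, \eqref{local} says that $z\ge0$, and \eqref{defz} gives
\begin{equation}\label{sumz}
\sum_Nz_N=1,\qquad\sum_{N\ni e}z_N=x_e\quad\text{for all }e\in K.
\end{equation}

We build a multigraph $\bar G=(U\cup\bar W,\bar E)$, where $\bar W:=W\cup\{p_1,p_2\}$ has two new nodes.
Its edges and their weights $\bar x$ are as follows.
\begin{itemize}
\item Each $e\in E\setminus K$ is kept, with weight $x_e$.
\item For $i=1,2$ there is an edge $u_ip_i$ of weight $x(K\cap\delta(u_i))$.
\item For each matching $N\subseteq K$ there is a \emph{special} edge $e_N$ of weight $z_N$.
For $i=1,2$, its $i$-th endnode is the partner of $u_i$ in $N$ if $N$ covers $u_i$, and is $p_i$ otherwise.
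\end{itemize}
Parallel special edges are kept distinct.
The special edges lie inside $\bar W$ and have total weight $1$.
All other edges join $U$ to $\bar W$.
By \eqref{sumz}, every node of $V$ has the same degree under $\bar x$ as under $x$, and $p_1,p_2$ have degree exactly $1$.

\begin{claim}\label{cl:blossom}
Each blossom inequality for $\bar x$ either follows from \eqref{nonneg}--\eqref{local} or is equivalent to one of the inequalities \eqref{down} and \eqref{up}.
\end{claim}

By Edmonds' theorem, $\bar x$ lies in the matching polytope of $\bar G$.
As it is rational, there are matchings $\bar M_1,\dots,\bar M_k$ of $\bar G$, not necessarily distinct, with $k\bar x=\sum_j\chi(\bar M_j)$.

\begin{claim}\label{cl:balance}
These matchings can be chosen so that each has exactly one special edge.
\end{claim}

Let $e_{N_j}$ be the special edge of $\bar M_j$, and put $M_j:=(\bar M_j\cap(E\setminus K))\cup N_j$.
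We check that $M_j$ is a matching.
The nodes of $W(N_j)$ lie on $e_{N_j}$, so no other edge of $\bar M_j$ covers them.
If $N_j$ covers $u_i$, then $p_i$ is not on $e_{N_j}$.
Since $p_i$ has degree $1$ under $\bar x$, it is covered by $\bar M_j$, and thus $u_ip_i\in\bar M_j$.
Hence $\bar M_j$ has no edge of $E\setminus K$ at $u_i$.

We have $M_j\cap K=N_j$, and each $N$ occurs as $N_j$ for exactly $kz_N$ indices.
By \eqref{defz} and \eqref{sumz}, the average of the points of $M_1,\dots,M_k$ is $(x,y)$.
This proves Lemma~\ref{lem:block}.\qed

\begin{proof}[Proof of Claim~\ref{cl:blossom}]
Let $\bar S$ be an odd node set of $\bar G$.
Put $a:=|\bar S\cap U|$, $b:=|\bar S\cap\bar W|$ and $\omega:=\bar x(\bar E[\bar S])$.
The blossom inequality is $\omega\le(a+b-1)/2$.
Every edge meets $\bar W$, so $\omega\le b$.
Every non-special edge meets $U$, so $\omega\le a+1$.
These bounds suffice unless $b=a+1$.
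We assume this from now on, and the inequality becomes $\omega\le a$.

Suppose that $p_i\in\bar S$ and $u_i\notin\bar S$.
Then every edge inside $\bar S$ meets $(\bar S\cap\bar W)\setminus\{p_i\}$, so $\omega\le b-1=a$.

Suppose that $u_i\in\bar S$ and $p_i\notin\bar S$.
The non-special edges inside $\bar S$ have weight at most $a-\bar x_{u_ip_i}$.
The special edges inside $\bar S$ avoid $p_i$, and all special edges that avoid $p_i$ together have weight $\bar x_{u_ip_i}$.
Again $\omega\le a$.

It remains to consider sets with $p_i\in\bar S\Leftrightarrow u_i\in\bar S$ for $i=1,2$.
Let $S:=\bar S\cap V$, $D:=K\cap\delta(S)$ and $D_i:=D\cap\delta(u_i)$.
The non-special edges inside $\bar S$ have weight $x(E[S])+\sum_{i:\,u_i\in S}x(D_i)$.
The set $\bar S$ separates $u_i$ from the $i$-th endnode of $e_N$ if and only if $N$ contains an edge of $D_i$.
There are three cases.

\textbf{Case 1:} $u_1,u_2\notin S$.
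Then $S\in\Sdown$ and $a=\frac12(|S|-1)$.
The edge $e_N$ lies inside $\bar S$ if and only if $N\in\cQ_S$.
So $\omega=x(E[S])+y(\cQ_S)$, and $\omega\le a$ is \eqref{down}.

\textbf{Case 2:} $u_1,u_2\in S$.
Then $S\in\Sdown$ and $a=\frac12(|S|+1)$.
The edge $e_N$ lies inside $\bar S$ if and only if $N\cap D=\emptyset$.
These edges have weight $1-x(D)+y(\cQ_S)$.
So $\omega=x(E[S])+y(\cQ_S)+1$, and $\omega\le a$ is \eqref{down}.

\textbf{Case 3:} $u_1\in S$ and $u_2\notin S$, up to symmetry.
Then $S\in\Sup$ and $a=\frac12|S|$.
The edge $e_N$ lies inside $\bar S$ if and only if $N$ has an edge in $D_2$ and none in $D_1$.
These edges have weight $x(D_2)-y(\cQ_S)$.
So $\omega=x(E[S])+x(D)-y(\cQ_S)$, and $\omega\le a$ is \eqref{up}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:balance}]
Keeping $k$ fixed, choose the matchings so that as few as possible have no special edge.
Together they contain $k$ special edges, counted with multiplicity.
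If the claim fails, one of them, $\bar M$, has at least two, and another, $\bar M'$, has none.

No component of $\bar M\triangle\bar M'$ contains two special edges.
Otherwise, two of them would be joined within the component by a path of non-special edges.
This path has even length because both its ends lie in $\bar W$.
It has odd length because the component alternates and both special edges belong to $\bar M$.

Now exchange the edges of $\bar M$ and $\bar M'$ on a component that contains a special edge.
The sum of their characteristic vectors is unchanged, and both new matchings have a special edge.
This contradicts our choice.
\end{proof}

\subsection{Splitting}\label{sec:split}

We use Hoffman's circulation theorem~\cite[Theorem~11.2]{Schrijver}.
It applies to a digraph with lower and upper arc bounds, where no lower bound exceeds its upper bound.
A circulation within the bounds exists if and only if, for every node set $Z$, the sum of the lower bounds on arcs entering $Z$ is at most the sum of the upper bounds on arcs leaving $Z$.

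Direct each $e\in E$ from $U$ to $W$ and give it the bounds $[0,x_e]$.
Add a node $r$, arcs from $r$ to all nodes of $U$, and arcs from all nodes of $W$ to $r$.
The new arc at $v\in V$ gets the bounds $[x(\delta(v))-b_v,\,a_v]$.
This interval is nonempty by the first hypothesis of Lemma~\ref{lem:split}.

Given $Z$, put $(A,B):=(Z\cap W,Z\cap U)$ if $r\notin Z$, and $(A,B):=(U\setminus Z,W\setminus Z)$ if $r\in Z$.
In both cases Hoffman's condition reads
\[
x(\delta(B))-b(B)\le x(E_{B,A})+a(A).
\]
Since $\delta(B)\setminus E_{B,A}=E[A\cup B]$, this is the second hypothesis.
Let $x'$ be the restriction of a feasible circulation to $E$, and let $x'':=x-x'$.
This proves Lemma~\ref{lem:split}.\qed

\subsection{Encoding chains}\label{sec:switch}

We first turn a chain $I$ into a linear system.
Its variables are indexed by the set $X:=\{1,2,3\}\times I$ of \emph{labels}.
The first entry of a label is its \emph{type}, which we read modulo $3$.
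Let $\cH$ be the set of triples $\{(1,a),(2,b),(3,a+b)\}$ for the following pairs $(a,b)$:
\begin{itemize}
\item $(\ell,0)$ and $(0,\ell)$ for all $\ell\in I$;
\item for each $\ell\in I$ with $\ell\ge2$, one pair of smaller elements of $I$ with sum $\ell$.
\end{itemize}
Then $|X|=3|I|$ and $|\cH|=3|I|-3$.
The vector $\alpha^*$ with $\alpha^*_{(1,\ell)}=\alpha^*_{(2,\ell)}=\ell$ and $\alpha^*_{(3,\ell)}=-\ell$ has sum zero on every triple.

\begin{claim}\label{cl:triples}
If $\alpha\in\R^X$ has the same sum on all triples of $\cH$, then $\alpha_{(1,\ell)}-\alpha_{(1,0)}=\ell\,(\alpha_{(1,1)}-\alpha_{(1,0)})$ for all $\ell\in I$.
\end{claim}

In view of Section~\ref{sec:general}, let $G$ be any graph on $U\cup W$ that contains $K_{n,n}$.
Consider the following data:
\begin{itemize}
\item a subgraph $J$ of $G$ with equally many nodes in $U$ and in $W$;
\item six distinct nodes $s_1,s_2,s_3\in U$ and $t_1,t_2,t_3\in W$ of $J$, called \emph{ports};
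\item a list of inequalities that are valid for $P(G,\cQ)$ and involve only edges and monomials contained in $J$.
\end{itemize}
A matching of $J$ is \emph{admissible} if its point satisfies the listed inequalities with equality, it covers all nodes of $J$ that are not ports, and it leaves as many $s$-ports as $t$-ports uncovered.
The data form a \emph{switch} if every admissible matching leaves uncovered either no port or exactly one pair $\{s_i,t_i\}$, and each of $i=1,2,3$ occurs.

\begin{claim}\label{cl:switch}
Suppose that $(G,\cQ)$ has a switch, and that each of $U$ and $W$ has at least $6|I|$ nodes that lie neither in $J$ nor on a monomial of $\cQ$.
Then $(G,\cQ)$ encodes $I$.
\end{claim}

The next two claims concern patterns in complete bipartite graphs.

\begin{claim}\label{cl:obstruction}
A pattern that is neither a block nor a star contains one of the following:
\begin{enumerate}[(a)]
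\item a monomial with at least three edges;
\item the three quadratic monomials formed from three pairwise disjoint edges;
\item two quadratic monomials $q,q'$ with no common edge, $U(q)\ne U(q')$ and $W(q)\ne W(q')$;
\item monomials $\{e_0,e_1\}$, $\{e_0,e_2\}$ and $\{u_1w_0,u_0w_2\}$, where $e_i=u_iw_i$ $(i=0,1,2)$ are pairwise disjoint edges with $u_i\in U$.
\end{enumerate}
\end{claim}

\begin{claim}\label{cl:gadgets}
In each of these cases there is a switch in $K_{n,n}$ that is the same for all large $n$.
\end{claim}

Choose $n_0$ so that $K_{n_0,n_0}$ contains the pattern and this switch.
Lemma~\ref{lem:encode} then follows from Claim~\ref{cl:switch}.\qed

\begin{proof}[Proof of Claim~\ref{cl:triples}]
Let $\varphi_k(\ell):=\alpha_{(k,\ell)}-\alpha_{(k,0)}$.
Comparing the triple of a pair $(a,b)$ with that of $(0,0)$ gives $\varphi_1(a)+\varphi_2(b)+\varphi_3(a+b)=0$.
The pairs $(\ell,0)$ and $(0,\ell)$ show that $\varphi_1=\varphi_2=-\varphi_3$.
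The remaining pairs give $\varphi_1(a+b)=\varphi_1(a)+\varphi_1(b)$.
By induction, $\varphi_1(\ell)=\ell\varphi_1(1)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:switch}]
We construct a face and then examine the linear functions that are constant on it.

\emph{The face.}
For each $\xi\in X\cup\cH$ choose nodes $\xi^+\in U$ and $\xi^-\in W$, all distinct and outside $J$ and the monomials.
Let $H$ consist of the edges
\begin{align*}
&\xi^+\xi^-\quad(\xi\in X\cup\cH), && s_iv^-\quad(v\in X,\ i\text{ different from the type of }v),\\
&v^+h^-\quad(v\in h\in\cH), && h^+t_i\quad(h\in\cH,\ i=1,2,3).
\end{align*}
Let $R$ be a perfect matching of the nodes that lie neither in $J$ nor on an edge of $H$.
Let $\Phi$ be the face of $P^=(G,\cQ)$ on which $x$ vanishes outside $E(J)\cup H\cup R$ and the inequalities of the switch are tight.
It is also a face of $P(G,\cQ)$.

Let $M$ be the matching of a vertex of $\Phi$, and let $N:=M\cap E(J)$.
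Then $R\subseteq M$, and $N$ covers all nodes of $J$ that are not ports.
In $H$, the $s$-ports are adjacent only to nodes $\xi^-$, and the $t$-ports only to nodes $\xi^+$.
All other edges of $H$ join these two equally large classes of nodes.
Hence $N$ leaves equally many $s$- and $t$-ports uncovered, and is admissible.

If $N$ covers all ports, then $M\cap H$ consists of the edges $\xi^+\xi^-$.
Otherwise $N$ leaves a pair $\{s_i,t_i\}$ uncovered, and $M$ contains edges $s_iv^-$ and $h^+t_i$.
For every other label $v'$, the node $v'^-$ must be matched to $v'^+$.
For every other triple $h'$, the node $h'^+$ must be matched to $h'^-$.
Only $v^+$ and $h^-$ remain, so $v\in h$ and
\begin{equation}\label{vertices}
M\cap H=\{s_iv^-,\,v^+h^-,\,h^+t_i\}\cup\{\xi^+\xi^-:\xi\ne v,h\}.
\end{equation}
Conversely, every admissible $N$ that leaves $\{s_i,t_i\}$ uncovered gives a vertex of $\Phi$ in this way, for all $v\in h\in\cH$ such that $v$ is not of type $i$.

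\emph{Functions constant on the face.}
Let $\Lambda$ be the space of vectors $(c,\gamma)$ for which $c^\top x+\gamma^\top y$ is constant on $\Phi$.
For $(c,\gamma)\in\Lambda$ and a label $v$ of type $k$, define
\[
\alpha_v:=c_{s_{k+1}v^-}-c_{s_{k+2}v^-}.
\]
For each $i$ fix an admissible matching $N_i$ that leaves $\{s_i,t_i\}$ uncovered.
No edge of $H$ belongs to a monomial of $\cQ$, so $y$ is determined by $N_i\cup R$ at the corresponding vertices.
The value of the function at the vertex given by $N_i$ and \eqref{vertices} thus has the form
\[
\sigma_i+c_{s_iv^-}+\rho_{v,h}+c_{h^+t_i},
\]
where $\sigma_i$ depends only on $i$, and $\rho_{v,h}$ only on $v$ and $h$.
For the label $v\in h$ of type $k$, comparing $i=k+1$ with $i=k+2$ gives
\[
\alpha_v=(\sigma_{k+2}+c_{h^+t_{k+2}})-(\sigma_{k+1}+c_{h^+t_{k+1}}).
\]
Summing over $k$ shows that $\alpha$ has sum zero on $h$.
By Claim~\ref{cl:triples}, every element of $\Lambda$ satisfies the equations in \eqref{encode} with $s=s_2$, $s'=s_3$, $v_\ell=(1,\ell)^-$ and $\mu=\alpha_{(1,1)}-\alpha_{(1,0)}$.
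Note that $\mu$ is a linear function on $\Lambda$.

\emph{The function $\mu$ is not zero.}
Since $\alpha^*$ has sum zero on each $h\in\cH$, there are numbers $\tau_1^h,\tau_2^h,\tau_3^h$ with $\tau^h_{k+2}-\tau^h_{k+1}=\alpha^*_v$ whenever $v\in h$ has type $k$.
For all labels $v$, with $k$ denoting the type of $v$, and all $h\ni v$ and $i$, set
\[
c_{s_{k+1}v^-}:=\alpha^*_v,\qquad c_{v^+h^-}:=-\tau^h_{k+2},\qquad c_{h^+t_i}:=\tau^h_i.
\]
Set all other entries of $(c,\gamma)$ to zero.
Each set \eqref{vertices} has weight zero, both for $i=k+1$ and for $i=k+2$.
So does the set of all edges $\xi^+\xi^-$.
Hence $(c,\gamma)\in\Lambda$.
This vector has $\alpha=\alpha^*$ and thus $\mu=1$.

Finally, take any description of $P(G,\cQ)$ or of $P^=(G,\cQ)$.
The constraints that hold with equality on all of the nonempty face $\Phi$ define its affine hull.
Their coefficient vectors therefore span $\Lambda$, and one of them has $\mu\ne0$.
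\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:obstruction}]
Assume that neither (a) nor (c) occurs.
Then all monomials are quadratic.
As the pattern is not a block, there are $q_1,q_2$ with $U(q_1)\ne U(q_2)$.
We may also assume $W(q_1)\ne W(q_2)$.
Indeed, if $W(q_1)=W(q_2)$, then some monomial has a different $W$-set, and its $U$-set differs from at least one of $U(q_1)$ and $U(q_2)$.

Since (c) does not occur, $q_1$ and $q_2$ share an edge.
So $q_i=\{e_0,e_i\}$ for pairwise disjoint edges $e_j=u_jw_j$, $j=0,1,2$.
As the pattern is not a star, it has a monomial $q$ with $e_0\notin q$.
Because (c) does not occur, for each $i=1,2$ we have
\[
e_i\in q\qquad\text{or}\qquad U(q)=\{u_0,u_i\}\qquad\text{or}\qquad W(q)=\{w_0,w_i\}.
\]
If $e_1\in q$, the last two options are impossible for $i=2$.
Then $q=\{e_1,e_2\}$, which gives (b).
The same holds if $e_2\in q$.
Otherwise, after exchanging the indices $1$ and $2$ if necessary, $U(q)=\{u_0,u_1\}$ and $W(q)=\{w_0,w_2\}$.
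Since $e_0\notin q$, we get $q=\{u_1w_0,u_0w_2\}$, which gives (d).
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:gadgets}]
We use two kinds of valid inequalities for a monomial $q\in\cQ$.
The inequality $x(q)-y_q\le|q|-1$ is tight for a matching if and only if at most one edge of $q$ is missing from it.
The inequalities $y_q\le x_e$ ($e\in q$) are all tight if and only if the matching contains all edges of $q$ or none.
In each case, $J$ consists of the edges mentioned and their endnodes.

\textbf{Case (a).}
Take the edges of the monomial $q$ and name three of them $s_it_i$, $i=1,2,3$.
Use the inequality of the first kind.
The admissible matchings are $q$ and the three sets $q\setminus\{s_it_i\}$.

\textbf{Case (b).}
Name the three edges $s_it_i$, and use the inequality of the first kind for each of the three monomials.
A matching is admissible if and only if it omits at most one of the three edges.

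\textbf{Case (c).}
Write $U(q)=\{a,a_1\}$ and $U(q')=\{a',a_2\}$ with $a_1\notin U(q')$ and $a_2\notin U(q)$.
Here $a=a'$ is possible.
In the same way write $W(q)=\{b,b_1\}$ and $W(q')=\{b',b_2\}$.
Take the edges of $q\cup q'$, and the edges $a_it_i$ and $s_ib_i$ with new nodes $s_i,t_i$ for $i=1,2$.

If $a=a'$, let $s_3:=a$.
Otherwise add new nodes $s_3\in U$ and $p,p'\in W$, and the edges $ap$, $a'p$, $ap'$, $a'p'$ and $s_3p'$.
Define $t_3$ from $b,b'$ in the same way, with the sides exchanged.
Use the inequalities of the second kind for $q$ and for $q'$.

An admissible matching $N$ contains each of $q,q'$ entirely or avoids it.
It cannot contain both: if $a=a'$, they have different edges at $a$, and otherwise $p$ would be uncovered.
Since $a_1$ and $b_1$ must be covered, each of $s_1,t_1$ is uncovered exactly if $q\subseteq N$.
Likewise, each of $s_2,t_2$ is uncovered exactly if $q'\subseteq N$.

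The port $s_3$ is uncovered exactly if $N$ contains neither monomial.
This is clear for $a=a'$.
For $a\ne a'$, if neither is present, then $a,a'$ are matched to $p,p'$.
If one is present, the remaining node of $a,a'$ is matched to $p$, and $p'$ is matched to $s_3$.
The same holds for $t_3$.
These rules also construct an admissible matching for each of the three possibilities.

\textbf{Case (d).}
Let $s_1t_1:=u_1w_0$ and $s_2t_2:=u_0w_2$, and let $q$ be the monomial formed by these two edges.
Take them together with $e_0,e_1,e_2$ and the edges $s_3w_1$ and $u_2t_3$, where $s_3,t_3$ are new.
Use the inequalities of the second kind for $\{e_0,e_1\}$ and $\{e_0,e_2\}$, and the inequality
\[
x_{e_0}+x(q)-y_q\le1.
\]
It is valid because $e_0$ meets both edges of $q$.
An admissible matching contains all of $e_0,e_1,e_2$ or none.
In the first case it equals $\{e_0,e_1,e_2\}$ and leaves exactly $s_3,t_3$ uncovered.
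In the second case it consists of $s_3w_1$, $u_2t_3$ and at least one of $s_1t_1$, $s_2t_2$.
All four of these matchings are admissible.
\end{proof}

\section{Facet proofs}\label{sec:facets}

We record the dimension, exhibit a class of facets, and prove the upper bound used in Theorem~\ref{thm:dichotomy}.

\begin{proposition}\label{prop:dim}
Every polytope $P(G,\cQ)$ is full-dimensional.
\end{proposition}

\begin{proof}
The empty matching gives the origin.
The points of the single edges and of the monomials in $\cQ$, ordered by cardinality, form a triangular matrix with ones on the diagonal.
\end{proof}

\begin{proposition}\label{prop:facet}
Let $S\in\Sdown$ with $u_1,u_2\notin S$ and $\cQ_S\ne\emptyset$.
Then \eqref{down} defines a facet of $P(K_{m,n},\cQ(K))$.
If $K=\delta(u_1)\cup\delta(u_2)$, these inequalities and \eqref{nonneg}--\eqref{local} already describe the polytope.
\end{proposition}

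\begin{proof}
Let $A:=S\cap U$ and $B:=S\cap W$, so that $|B|=|A|+1\ge2$.
Call a matching tight if its point satisfies \eqref{down} for $S$ with equality.
Every affine function of $(x,y)$ can be written uniquely as $\sum_{e\notin K}c_ex_e+\sum_Nd_Nz_N$, with $z$ as in \eqref{defz}.
Suppose that such a function vanishes at all tight matchings.

A matching in $E[S]$ that covers $A$ is tight, and it can leave any prescribed node of $B$ uncovered.
Any $e\in E\setminus K$ that avoids $A$ can be added to such a matching, so $c_e=0$.
Rematching $u\in A$ to the uncovered node of $B$ shows that $c_{uw}$ has the same value $\alpha_u$ for all $w\in B$.

Now take $q\in\cQ_S$ and $u\in A$.
The union of $q$ with a perfect matching between $A\setminus\{u\}$ and $B\setminus W(q)$ is tight.
Varying $u$ shows that all $\alpha_u$ are equal.
Adding an edge $uw$ with $w\notin B$ shows that $c_{uw}=0$.
Thus $c$ is a multiple of $\chi(E[S])$.

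Every matching $N\subseteq K$ becomes tight when a maximum matching between $A$ and $B\setminus W(N)$ is added.
Hence $c$ determines all $d_N$.
The affine functions that vanish on the face therefore form a one-dimensional space, and the face is a facet.

Finally, let $K=\delta(u_1)\cup\delta(u_2)$.
Then $p_i$ is the only neighbor of $u_i$ in $\bar G$.
The blossom inequality for a set $\bar S\supseteq\{u_i,p_i\}$ follows from the one for $\bar S\setminus\{u_i,p_i\}$ and the degree constraint at $p_i$.
So only Case~1 in the proof of Claim~\ref{cl:blossom} is needed.
In that case $\cQ_S=\emptyset$ forces $|S|=1$, and the inequality is trivial.
\end{proof}

\begin{proposition}\label{prop:upper}
Every fixed pattern satisfies $\kappa_n(\cQ)\le2^{O(n)}$.
\end{proposition}

\begin{proof}
Let $K$ be the union of the monomials, and let $k$ be the number of matchings $N\subseteq K$.
Neither depends on $n$.
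Group the matchings $M$ by $N=M\cap K$ and apply linear programming duality for bipartite matching to each group.
This shows that $c^\top x+\gamma^\top y\le\beta$ is valid if and only if, for each $N$, there is $\pi^N\in\R^{V\setminus V(N)}$ with
\begin{align*}
\pi^N&\ge0,\\
c_{uw}-\pi^N_u-\pi^N_w&\le0\qquad\text{for all }uw\in E\setminus K\text{ disjoint from }V(N),\\
c(N)+\sum_{q\in\cQ:\,q\subseteq N}\gamma_q+\pi^N(V\setminus V(N))-\beta&\le0.
\end{align*}
These constraints define a cone $C$ in the variables $(c,\gamma,\beta,\pi)$.
It is pointed.
Indeed, if all constraints are tight, then $\pi=0$, the case $N=\emptyset$ gives $\beta=0$ and $c_e=0$ for $e\notin K$, and the remaining entries vanish by induction on $|N|$.

By Proposition~\ref{prop:dim}, a facet inequality spans an extreme ray of the cone of valid inequalities.
This ray is the projection of an extreme ray of $C$.
By Cramer's rule, the latter is spanned by a vector whose entries are, up to sign, subdeterminants of the constraint matrix.
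It suffices to bound these.

Take a nonsingular square submatrix.
For each of its columns $c_e$ with $e\notin K$, choose a row in which $c_e$ occurs, subtract it from the other such rows, and expand along that column.
The remaining matrix has order at most $2kn+O(1)$.
At most $k$ of its rows have $\ell_1$-norm larger than $4$, and those have norm $O(n)$.
Hadamard's inequality bounds the absolute value of its determinant by $4^{2kn+O(1)}\cdot O(n)^k=2^{O(n)}$.
\end{proof}

\section{Separation problems}\label{sec:separation}

Both completeness proofs lead to algorithms.

\begin{proposition}
The separation problem for the system of Theorem~\ref{thm:block} reduces in polynomial time to one blossom separation problem on $m+n+2$ nodes.
For the system of Theorem~\ref{thm:star} it reduces to one maximum flow problem.
\end{proposition}

\begin{proof}
In the first case, test \eqref{nonneg}--\eqref{local} one by one.
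If they hold, apply the algorithm of Padberg and Rao~\cite{PR}, which finds a violated blossom inequality in polynomial time if there is one, to $\bar x$.
Such an inequality translates into a violated inequality \eqref{down} or \eqref{up} by the proof of Claim~\ref{cl:blossom}.
If there is none, the argument of Section~\ref{sec:block} shows that the point lies in the polytope.

In the second case, test the bounds and the degree constraints.
If they hold, build the network of Section~\ref{sec:split} for $\tilde x$, $a$ and $b$.
One maximum flow computation finds either a feasible circulation or a set $Z$ that violates Hoffman's condition.
A circulation shows that the point lies in the polytope.
A violating set gives a pair $(A,B)$ that violates \eqref{star}.
\end{proof}

\section{Generalization to nonbipartite graphs and matroid intersection}\label{sec:general}

We return to a single quadratic term and enlarge the underlying problem instead.
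In both of the following settings, exponentially large coefficients are unavoidable.

\subsection{Nonbipartite graphs}

Two additional edges suffice.

\begin{theorem}\label{thm:nonbip}
Let $e_1=ab$ and $e_2$ be disjoint edges of $K_{n,n}$ with $a\in U$.
Let $a'\in U$ and $b'\in W$ lie on neither edge.
Let $G$ be any graph on $U\cup W$ that contains $K_{n,n}$ and the edges $aa'$ and $bb'$, for instance $G=K_{2n}$, and let $\cQ=\{\{e_1,e_2\}\}$.
Then $(G,\cQ)$ encodes every chain $I$ with $n\ge6|I|+6$.
In particular, every description of $P(G,\cQ)$ or $P^=(G,\cQ)$ with integer coefficients has a coefficient of absolute value at least $2^{n/6-O(1)}$.
\end{theorem}

\begin{proof}
We construct a switch with six nodes on each side.
Put $s_3t_3:=e_2$, $t_2':=a'$ and $s_2':=b'$.
Choose further nodes $s_1,s_2,t_1'\in U$ and $t_1,t_2,s_1'\in W$.
Let $J$ have the edges
\[
e_1,\ e_2,\qquad s_1s_1',\ s_2s_2',\ t_1t_1',\ t_2t_2',\qquad as_1',\ at_2',\ bt_1',\ bs_2',
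\]
and use the inequality $x_{e_1}+x_{e_2}-y\le1$.

Let $N$ be admissible.
If $e_1\in N$, each of $s_1',s_2',t_1',t_2'$ is matched to its port.
The set of uncovered ports is then $\emptyset$ or $\{s_3,t_3\}$.
If $e_1\notin N$, then $e_2\in N$.
The edge at $a$ leaves one of $s_1,t_2$ uncovered, and the edge at $b$ leaves one of $t_1,s_2$ uncovered.
All other ports are covered.
Since equally many $s$- and $t$-ports are uncovered, they form the pair $\{s_1,t_1\}$ or $\{s_2,t_2\}$.
All three pairs occur, so Claim~\ref{cl:switch} applies.
The last statement follows as in Theorem~\ref{thm:dichotomy}.
\end{proof}

\subsection{Matroid intersection}

Given two matroids on a common ground set and two elements $o_1,o_2$, consider the convex hull of the points $(x,x_{o_1}x_{o_2})$, where $x$ ranges over the characteristic vectors of the common independent sets.

\begin{theorem}\label{thm:matroid}
For every chain $I$ there are two transversal matroids on $6|I|$ elements, with distinguished elements $o_1,o_2$ and $g_\ell$ $(\ell\in I)$, such that the following holds.
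Every description of the above polytope, or of its face of common bases, contains a constraint whose coefficients satisfy $c_{g_\ell}-c_{g_0}=\mu\ell$ for all $\ell\in I$ and some $\mu\ne0$.
In particular, for $N=12,18,24,\dots$ there are instances on $N$ elements for which every description with integer coefficients has a coefficient of absolute value at least $2^{N/6-3}$.
\end{theorem}

\begin{proof}
Take $X$ and $\cH$ from Section~\ref{sec:switch}.
The ground set is $X\cup\cH\cup\{o_1,o_2,o_3\}$, and $g_\ell:=(1,\ell)$.
Let $B_0:=\cH\cup\{o_1,o_2\}$.
In each matroid, a set is independent if its elements can be assigned to distinct members of $B_0$ according to the following lists.
\[
\begin{array}{l|c|c}
\text{element}&\text{first matroid}&\text{second matroid}\\\hline
b\in B_0&\{b\}&\{b\}\\
v\in X\text{ of type }1&\{o_1\}&\{h\in\cH:v\in h\}\\
v\in X\text{ of type }3&\{o_2\}&\{h\in\cH:v\in h\}\\
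v\in X\text{ of type }2&\{h\in\cH:v\in h\}&\{o_1\}\\
o_3&\cH&\{o_2\}
\end{array}
\]
The set $B_0$ is a common base.
Let $\Phi$ be the face spanned by the common bases $B$ for which $x_{o_1}+x_{o_2}-y\le1$ is tight, that is, which contain $o_1$ or $o_2$.
In both matroids, $B\setminus B_0$ must be assigned bijectively to $B_0\setminus B$.

If $o_1,o_2\in B$, this forces $B=B_0$.
If only $o_1$ is missing, then $B\setminus B_0$ consists of one label of type $1$ and one of type $2$.
If only $o_2$ is missing, it consists of $o_3$ and one label of type $3$.
In the last two cases exactly one triple is missing from $B$, and it contains these labels.
Hence the vertices of $\Phi$ belong to $B_0$ and to the sets
\[
(B_0\setminus\{o_1,h\})\cup\{v_1,v_2\}\qquad\text{and}\qquad(B_0\setminus\{o_2,h\})\cup\{v_3,o_3\},
\]
where $h=\{v_1,v_2,v_3\}\in\cH$ and $v_k$ has type $k$.

Let $c^\top x+\gamma y$ be constant on $\Phi$.
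Both displayed sets have $y=0$, and comparing them gives
\[
c_{v_1}+c_{v_2}-c_{v_3}=c_{o_1}-c_{o_2}+c_{o_3}\qquad\text{for all }h\in\cH.
\]
Apply Claim~\ref{cl:triples} to $c$ with its signs reversed on the labels of type $3$.
This gives $c_{g_\ell}-c_{g_0}=\mu\ell$ with $\mu=c_{g_1}-c_{g_0}$.

The function with $c_{(k,\ell)}=\ell$ for all labels, $c_h=c_{v_3}$ for all triples, and all other coefficients zero is constant on $\Phi$ and has $\mu=1$.
As in the proof of Claim~\ref{cl:switch}, every description therefore has a constraint that is tight on $\Phi$ and has $\mu\ne0$.
For the last statement take $I=\{0,1,2,4,\dots,2^{N/6-2}\}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Of the three directions proposed in~\cite{Walter}, only the first admits descriptions with bounded coefficients, and it does so exactly for blocks and stars.
For blocks, treating the terms together strengthens the inequalities.
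Inequality~\eqref{down} contains the sum of all variables in $\cQ_S$, while its one-term version has just one of them and the same right-hand side.

\paragraph{Scope of the lower bounds.}
The lower bounds concern the original variables, and they do not imply computational hardness.
For a fixed pattern one can optimize in polynomial time by enumerating the intersection of the matching with the edges of the pattern.
In the bipartite case, the same enumeration and Balas' formulation for unions of polytopes~\cite{Balas} give an extended formulation of size $O(n^2)$.
The large coefficients arise when its additional variables are projected out.

\paragraph{Future directions.}
Our systems are complete but in general redundant, and Proposition~\ref{prop:facet} does not list all facets for every $K$.
For blocks that are not of the form $\cQ(K)$, the bound on $\kappa_n(\cQ)$ comes from Fourier--Motzkin elimination, and we have not determined its true dependence on $|\cQ|$.
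We also leave open whether Theorem~\ref{thm:block} extends to capacitated $b$-matchings, as the one-term result does~\cite[Section~6]{Walter}.

\end{document}
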